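\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\pf}{\noindent{\bf Proof\ \ }}
\newcommand{\fin}{\hspace{4mm}$\square$\medskip}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title{On the minimum rank of the commutator of two orbits in $M(n,K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two nilpotent orbits often contain no pair of commuting matrices. We ask how small the rank of the commutator can be made. If two $n\times n$ matrices have $p$ and $q$ nonconstant invariant factors and $5pq\le n$, we prove that they have conjugates whose commutator has rank at most $2$, and that $2$ is best possible. We deduce a bound independent of $n$ for any two partitions with distinct parts, and a bound $O(\log n)$ for any two partitions of $n$.

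\vspace{1mm}\noindent{\em Keywords:} commuting matrices, nilpotent orbits, commutator, Hankel matrices.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field of characteristic different from $2$ and $M(n,K)$ is the algebra of $n\times n$ matrices over $K$. For $A\in M(n,K)$ let $\ell(A)$ be the number of nonconstant invariant factors of $A$, that is the largest number of Jordan blocks with a common eigenvalue. For $A,B\in M(n,K)$ we set
$$\rho(A,B)=\min\{\,\rank\,[A,GBG^{-1}]\ |\ G\in \mathrm{GL}(n,K)\,\}.$$
This number is symmetric and depends only on the two orbits. If $A$ and $B$ are nilpotent with Jordan types $\lambda$ and $\mu$, we write $\rho(\lambda,\mu)$; in this case $\ell(A)=\ell(\lambda)$ is the number of parts.

To describe the Jordan types of commuting nilpotent matrices is to decide when $\rho(\lambda,\mu)=0$. Among the partitions which commute with $\lambda$ there is a largest one in the dominance order, denoted by $Q(\lambda)$. Oblak \cite{Obl} found its first part and conjectured an algorithm for all of it. Her conjecture is the subject of Basili's paper \cite{Bas}. Irving, Ko\v sir and Mastnak \cite{IKM} gave an independent proof and described the fibres of $Q$. The partitions $Q(\lambda)$ are those whose parts differ by at least $2$, and they are fixed by $Q$ (\cite{BI}, \cite{KO}). Hence two different partitions of this kind never commute \cite{Kos}. The full list of the partitions commuting with $\lambda$ has been found for some special shapes, such as hooks \cite{KK}, and over finite fields it can depend on the field \cite{BW}. We refer to \cite{Kos} for a survey.

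\medskip\noindent{\bf Examples}\ \ The partition $(n)$ commutes only with the almost rectangular partitions, whose parts differ by at most $1$. The partitions $(30,20,10)$ and $(31,22,7)$ do not commute.

\medskip
Our main result says that, in a wide range, all obstructions of this kind disappear when the commutator is allowed to have rank two. The eigenvalues and the sizes of the Jordan blocks are arbitrary.

\begin{theorem}\label{main}
If $A,B\in M(n,K)$ and $5\,\ell(A)\,\ell(B)\le n$ then $\rho(A,B)\le 2$.
\end{theorem}

For instance, this applies to any two partitions of $n$ with at most $\sqrt{n/5}$ parts. The number $2$ cannot be lowered for any $n\ge20$ (Proposition \ref{sharp}). Outside this range we prove the following two results.

\begin{corollary}\label{ratio}
For all $A,B\in M(n,K)$ we have $\rho(A,B)\le 10\,\lceil 20\,\ell(A)\ell(B)/n\rceil$.
\end{corollary}

\begin{theorem}\label{log}
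There is an absolute constant $C$ such that $\rho(\lambda,\mu)\le C\log n$ for all partitions $\lambda,\mu$ of $n\ge2$.
\end{theorem}

These results do not classify the pairs with $\rho=0$, and we do not know whether $\rho$ is bounded on all pairs.

In Section 2 we reduce Theorem \ref{main} to the existence of a Hankel matrix over $K(x)$ with prescribed poles and zeros. The reduction combines two classical ideas: the realization of a rational matrix by a linear system \cite{Ros}, and the low displacement rank of the inverse of a Hankel or Toeplitz matrix \cite{KKM}. The main work is the construction of the Hankel matrix in Sections 3 and 4, by a deformation which adds one invariant factor at a time. Theorem \ref{main} and Corollary \ref{ratio} are proved in Section 5, and Theorem \ref{log} in Section 6.

We will use the following elementary facts. The last one is the familiar pole placement argument.

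\begin{lemma}\label{easy}
\begin{itemize}
\item[i)] $|\rho(A,B)-\rho(A',B)|\le2\rank(A-A')$. In particular, splitting one part of $\lambda$ in two changes $\rho(\lambda,\mu)$ by at most $2$.
\item[ii)] $\rho(A\oplus A',B\oplus B')\le\rho(A,B)+\rho(A',B')$.
\item[iii)] $\rho(A,B)\le 2\ell(A)$.
\end{itemize}
\end{lemma}
\pf Claims i) and ii) are clear. By giving distinct eigenvalues to the Jordan blocks of $B$ we get a cyclic matrix $T$ commuting with $B$. The rational canonical form of $A$ differs from the companion matrix similar to $T$ in at most $\ell(A)$ columns, so i) gives iii).\fin

\section{Hankel matrices and commutators of rank two}

The degree of a rational function of $x$ is the degree of its numerator minus that of its denominator. The degree of a vector is the largest degree of its entries. We denote by $\pp_\xi$ the polar part at $\xi\in K$, and we set
$$v_s(z)=(1,z,z^2,\ldots,z^{2s-2}).$$
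Let $\varphi\in K[x]$ and $m\ge1$. A {\em polar term of kind $(\varphi,m)$} is a vector $\pp_\xi\big(U\,v_s(Z)\big)$, where
$$U=\sum_{j=1}^mU_j(x-\xi)^{-j},\qquad Z=\varphi(\xi)+\sum_{j=1}^{m-1}Z_j(x-\xi)^j .$$
Its parameters are the scalars $\xi,U_j,Z_j$. Adding terms of higher order in $x-\xi$ to $U$ or $Z$ does not change it. We call it {\em nondegenerate} if $U_m\ne0$ and, in case $m\ge2$, also $Z_1\neq0$. For $m=1$ it is $U_1v_s(\varphi(\xi))/(x-\xi)$.

From now on $f_1\,|\,f_2\,|\cdots|\,f_p$ are the nonconstant invariant factors of $A$ and $d_i=\deg f_i$. The Jordan blocks of $B$ have eigenvalues $b_l$ and orders $m_l$. We set
$$R=K[x]/(f_p^2).$$
A rational function which is regular at the roots of $f_p$ has an image in $R$.

\begin{proposition}\label{real}
Let $H\in K(x)^{2p-1}$ be the sum of a constant vector and of one nondegenerate polar term of kind $(b_l,m_l)$ for each $l$, with poles outside the roots of $f_p$. Suppose that
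$$H=\sum_{i=1}^pf_iu_i\,v_p(z_i)\quad\mbox{in }R^{2p-1},$$
where $u_i,z_i\in R$, and the $u_i$ and the $z_i-z_j$ $(i\ne j)$ are units. Then $\rho(A,B)\le2$.
\end{proposition}
\pf Write $H=(h_0,\ldots,h_{2p-2})$ and let $\mathbf H=(h_{i+j})_{0\le i,j<p}$. Over $R$ we have $\mathbf H=W\diag(f_iu_i)W^T$, where the Vandermonde matrix $W$ of the $z_i$ is invertible. At a root of $f_p$ each $f_i$ vanishes to a smaller order than $f_p^2$. Hence, over the local ring of that root, $\mathbf H$ has Smith form $\diag(f_1,\ldots,f_p)$.

Let $\xi_l,U^{(l)},Z^{(l)}$ be the data of the $l$-th polar term and let
$$V=\bigoplus_lK[x]/(x-\xi_l)^{m_l}.$$
Let $T$ be multiplication by $x$, and let $B'$ be multiplication by $Z^{(l)}$ on the $l$-th summand. Then $B'$ commutes with $T$, and by nondegeneracy it is similar to $B$. Let $v\in V$ have components $(x-\xi_l)^{m_l}U^{(l)}$. Let $w\in V^*$ be the sum over $l$ of the coefficients of $(x-\xi_l)^{m_l-1}$. Expanding the resolvent gives
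$$w(x-T)^{-1}B'^jv=\sum_l\pp_{\xi_l}\big(U^{(l)}(Z^{(l)})^j\big).$$
So if $X$ has columns $B'^jv$ and $Y$ has rows $wB'^j$, for $0\le j<p$, then
$$\mathbf H=\mathbf H_\infty+Y(x-T)^{-1}X$$
with $\mathbf H_\infty$ a constant Hankel matrix. Consider
$$\mathbf M=\begin{pmatrix}x-T&-X\\ Y&\mathbf H_\infty\end{pmatrix}.$$
The polynomial $\det\mathbf M=\det(x-T)\det\mathbf H$ is nonzero and is divisible by $f_1\cdots f_p$, which has degree $n$. It has degree at most $n$, and the coefficient of $x^n$ is $\det\mathbf H_\infty$. Hence $\mathbf H_\infty$ is invertible, and we can set
$$A'=T-X\mathbf H_\infty^{-1}Y .$$
At a root of $f_p$, the two Schur complements show that $\mathbf M$ is equivalent both to $I_n\oplus\mathbf H$ and to $(x-A')\oplus I_p$. Therefore $A'$ is similar to $A$.

Write $\mathbf H_\infty=(c_{i+j})$ and choose any $c_{2p-1}\in K$. There is a monic polynomial $P=\sum P_jx^j$ of degree $p$ with $\sum_jP_jc_{i+j}=0$ for $0\le i<p$. Its companion matrix $S$ satisfies $\mathbf H_\infty S=(c_{i+j+1})=S^T\mathbf H_\infty$. If $e$ is the last vector of the standard basis of $K^p$, then
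$$B'X=XS+P(B')v\,e^T,\qquad YB'=S^TY+e\,wP(B').$$
Since $S\mathbf H_\infty^{-1}=\mathbf H_\infty^{-1}S^T$, we get
$$[A',B']=\big(P(B')v\big)\big(e^T\mathbf H_\infty^{-1}Y\big)-\big(X\mathbf H_\infty^{-1}e\big)\big(wP(B')\big),$$
which has rank at most $2$.\fin

\section{The maps $\Theta_k$}

In this section and the next we set $q=\ell(B)$ and assume
$$2\le p\le q,\qquad 5pq\le n .$$
When an index $k\in\{1,\ldots,p\}$ is given, $s$ stands for $p-k+1$. We will look for a vector $H$ which realizes $f_k,\ldots,f_p$, by descending induction on $k$. The next lemma fixes the degrees.

\begin{lemma}\label{num}
There are even integers $0=a_1\le a_2\le\cdots\le a_p$ and integers $e_2,\ldots,e_p$ with the following properties, where $\delta_k=(a_{k+1}-a_k)/2$ for $k<p$ and $\delta_p=0$:
\begin{itemize}
\item[i)] $d_k+(2s-2)\delta_k=a_k+e_k$ for $k\ge2$;
\item[ii)] $d_1+(e_2+\cdots+e_p)+(2p-2)\delta_1=n$;
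\item[iii)] $\delta_1\ge q$, and $0\le e_k\le\delta_1$ for $k\geq 2$.
\end{itemize}
\end{lemma}
\pf Set $a_p=2\lfloor d_p/2\rfloor$ and $e_p=d_p-a_p$. For $k=p-1,\ldots,2$ let $a_k$ be the largest even integer not exceeding $a_{k+1}$ such that
$$e_k=d_k+(s-1)a_{k+1}-sa_k\ge0 .$$
This gives i). Summing over $k$ we get $\sum e_k=n-d_1-(p-1)a_2$, which is ii).

We claim that $e_k\le2s-1$. This is clear for $k=p$, and if $a_k<a_{k+1}$ it follows from the maximality of $a_k$. If $a_k=a_{k+1}$ then
$$e_k=d_k-a_{k+1}\le d_{k+1}-a_{k+1}\le e_{k+1},$$
and the claim follows by descending induction. Thus $\sum e_k\le(p-1)^2$. As $d_1\le n/p$,
$$a_2\ge\frac{n-d_1}{p-1}-(p-1)\ge\frac np-p\ge4q .$$
So $\delta_1\ge2q\ge2p$, which gives iii) and $a_2\ge a_1$.\fin

We fix a polynomial $\psi$ of degree $\delta_1$ such that, for every eigenvalue $b$ of $B$, the polynomial $\psi-b$ has simple roots and is coprime to $f_p$. A general polynomial has these properties. Each eigenvalue has at most $q\le\delta_1$ Jordan blocks, so we can fix distinct points $\xi_l^0$ with $\psi(\xi_l^0)=b_l$.

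For $k=1,\ldots,p$ consider the vectors $H\in K(x)^{2s-1}$ which are the sum of a polynomial vector of degree at most $a_k$ and of
\begin{itemize}
\item one polar term of kind $(b_l,m_l)$ for each $l$, if $k=1$;
\item $e_k+\cdots+e_p$ polar terms of kind $(\psi,1)$, if $k\ge2$.
\end{itemize}
Take the affine space whose coordinates are the coefficients of the polynomial vector, the parameters of the polar terms, and elements $u_i,z_i\in R$ for $k\le i\le p$. Let $\Omega_k$ be the open subset where none of the parameters $\xi$ is a root of $f_p$. We define the morphism
$$\Theta_k:\Omega_k\longrightarrow R^{2s-1},\qquad \Theta_k=H-\sum_{i=k}^pf_iu_i\,v_s(z_i).$$
A point of $\Omega_k$ is {\em good} if:
\begin{itemize}
\item[a)] $\Theta_k$ vanishes there and its differential is surjective;
\item[b)] the $u_i$ and the $z_i-z_j$ $(i\ne j)$ are units, and the polar terms are nondegenerate and have distinct poles;
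\item[c)] in case $k\ge2$, the $z_i-\psi$ are units and no pole is one of the $\xi_l^0$.
\end{itemize}
These conditions define a locally closed subscheme. By the Nullstellensatz, it has a point over $K$ as soon as it has one over $K((\ep))$.

\begin{lemma}\label{base}
$\Omega_p$ has a good point.
\end{lemma}
\pf Here $s=1$. Let $F$ be a polynomial of degree $e_p$ with simple roots, different from the roots of $f_p$ and from the $\xi^0_l$. Take $H=f_p/F$, which has degree $a_p$, together with $u_p=1/F$ and $z_p=\psi+1$. Only the surjectivity in a) needs a proof. By varying the polynomial part and the residues of $H$ we get all $g/F$ with $\deg g\le d_p$, and these span $R/f_pR$. By varying $u_p$ we get $f_pR$.\fin

\section{Good points of $\Omega_k$}

We define
$$D_z(h_0,\ldots,h_r)=(h_1-zh_0,\ldots,h_r-zh_{r-1}),$$
and we define $v'_s$ and $v''_s$ by $v_s(z+t)=v_s(z)+t\,v_s'(z)+t^2v_s''(z)+\cdots$. For $s\ge2$ we have
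\begin{equation}\label{D}
D_z^2\,v_s(z+t)=t^2v_{s-1}(z+t),\qquad\mbox{hence}\qquad D_z^2\,v''_s(z)=v_{s-1}(z).
\end{equation}
Over any commutative ring containing $z$, the map
$$\Phi_z(h)=(h_0,\ h_1-zh_0,\ D_z^2h)$$
is a linear isomorphism, being unitriangular. It sends $v_s(z)$ to $(1,0,0)$ and $v'_s(z)$ to $(0,1,0)$.

The next lemma describes the first order deformations of a vector $Uv_s(Z)$, in the following situation.
\begin{itemize}
\item $s\ge2$ and $a\ge0$, and $Z$ is a nonzero polynomial of degree $\delta$.
\item $U=fg/F$, where $f,g$ are nonzero polynomials coprime to $F=\prod_\xi(x-\xi)^{m_\xi}$, and $\deg(UZ^{2s-2})\le a$.
\item Each root $\xi$ of $F$ is a simple root of $Z-\varphi_\xi$, for a given polynomial $\varphi_\xi$.
\end{itemize}
Then $Uv_s(Z)$ is the sum of a polynomial vector of degree at most $a$ and of polar terms of kinds $(\varphi_\xi,m_\xi)$. Let $L$ be the differential of such a sum, at this point, with respect to the coefficients of the polynomial vector and the parameters of the polar terms. It takes values in $K(x)^{2s-1}$.

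\begin{lemma}\label{tan}
\begin{itemize}
\item[i)] If $h$ is in the image of $L$ then $D_Z^2h$ is a polynomial vector of degree at most $a+2\delta$.
\item[ii)] For every polynomial vector $P\in K[x]^{2s-3}$ of degree at most $a+2\delta$ there is $h$ in the image of $L$ with $D_Z^2h=P$. The classes of $h_0$ and $h_1-Zh_0$ modulo $f$ can be prescribed arbitrarily.
\end{itemize}
\end{lemma}
\pf At a root $\xi$ of $F$, a first order deformation replaces $\xi,U,Z$ by $\xi+\theta$, $U(x-\theta)+\alpha$, $Z+\zeta$. Here $\alpha$ is any Laurent series with a pole of order at most $m_\xi$, and $\zeta$ is any power series with
$$\zeta(\xi)=(\varphi_\xi-Z)'(\xi)\,\theta .$$
The resulting variation of the polar term is
\begin{equation}\label{var}
\pp_\xi\big((\alpha-\theta U')\,v_s(Z)+U\zeta\,v'_s(Z)\big).
\end{equation}
So the image of $L$ consists of the vectors of degree at most $a$ whose poles are among the roots of $F$ and whose polar parts have the form (\ref{var}). Since $D_Z^2$ kills $v_s(Z)$ and $v_s'(Z)$, we get i).

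For ii) we use division with remainder: given rational functions $r$ and $r'\ne0$, a suitable polynomial multiple of $r'$ added to $r$ gives a function of degree less than $\deg r'$. Note that $\deg(fZ^j/F)\le a$ for $0\le j\le2s-2$.

Choose $\beta\in F^{-1}K[x]$ in the class prescribed for $h_1-Zh_0$. Define $\sigma=(\sigma_0,\ldots,\sigma_{2s-3})$ by $\sigma_0=\beta$ and $D_Z\sigma=P$. Then $\sigma_{2s-3}-Z^{2s-3}\beta$ does not depend on $\beta$. After adding a polynomial multiple of $f/F$ to $\beta$ we may assume $\deg\sigma_{2s-3}\le a$. The equations $Z\sigma_j=\sigma_{j+1}-P_j$ then give $\deg\sigma\le a+\delta$.

At each $\xi$ the pole of $U$ has order exactly $m_\xi$, so $\zeta=\beta/U$ is regular. It determines $\theta=\theta_\xi$, because $(\varphi_\xi-Z)'(\xi)\ne0$. Choose
$$h_0\in-\sum_\xi\theta_\xi\pp_\xi U'+F^{-1}K[x]$$
in its prescribed class, and define $h$ by $D_Zh=\sigma$. After adding a polynomial multiple of $f/F$ to $h_0$ we may assume $\deg h_{2s-2}\le a$. The equations $Zh_j=h_{j+1}-\sigma_j$ then give $\deg h\le a$.

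Finally $\Phi_Z(h)=(h_0,\beta,P)$, so $h-h_0v_s(Z)-\beta v'_s(Z)$ is a polynomial vector. Hence the polar parts of $h$ have the form (\ref{var}).\fin

\begin{proposition}\label{step}
Let $1\le k<p$. If $\Omega_{k+1}$ has a good point then so does $\Omega_k$.
\end{proposition}
\pf Let $t$ be affine coordinates on $\Omega_{k+1}$ centred at a good point. We regard the data of $\Omega_{k+1}$ as power series in $t$. We denote them by $u_i^*,z_i$ $(i>k)$ and
$$H^*=\mbox{(polynomial vector of degree at most $a_{k+1}$)}+\sum_\nu\frac{r_\nu\,v_{s-1}(\psi(\eta_\nu))}{x-\eta_\nu}.$$
The plan is to let $f_k$ appear in a vector $Uv_s(Z)$, and to place $H^*$ in the normal direction to it, at order $\ep^2$.

\medskip\noindent{\em $1^{st}$ step: the approximate solution for $k\ge2$.} Choose a general polynomial $Z$ of degree $\delta_k$. At $t=0$ the $Z-z_i$ are units of $R$, and $Z-\psi$ has $\max(\delta_k,\delta_1)\ge e_k$ simple roots, different from the roots of $f_p$, the $\xi_l^0$ and the $\eta_\nu$. (If $\delta_k=0$ we use $\psi'\ne0$.) Let $F$ be a monic divisor of $Z-\psi$ of degree $e_k$, and let $U=f_k/F$. We set $U_\ep=U$, $Z_\ep=Z$ and
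$$H_\ep=Uv_s(Z)+\ep^2G,\qquad G=\sum_\nu\frac{r_\nu}{(\psi(\eta_\nu)-Z(\eta_\nu))^2}\,\frac{v_s(\psi(\eta_\nu))}{x-\eta_\nu}.$$
By i) of Lemma \ref{num} we have $\deg(UZ^{2s-2})=a_k$. So $H_\ep$ has the form required in $\Omega_k$.

\medskip\noindent{\em $2^{nd}$ step: the approximate solution for $k=1$.} Now no poles are allowed at the $\eta_\nu$, and we make them zeros of $U$. Set
$$Z=\psi,\qquad F=\prod_l(x-\xi_l^0)^{m_l},\qquad g=\prod_\nu(x-\eta_\nu),\qquad U=f_1g/F .$$
The series $r_\nu$ and $U'(\eta_\nu)$ are units of $K[[t]]$. Since the characteristic is not $2$, there are $\beta_\nu\in K[[t]]$ with $U'(\eta_\nu)\beta_\nu^2=-r_\nu$. Let
$$Z_\ep=Z+\ep\sum_\nu\frac{\beta_\nu}{x-\eta_\nu}.$$
The simple root $\xi_l^0$ of $Z-b_l$ lifts to a root $\xi_l\in K[[t,\ep]]$ of $Z_\ep-b_l$. We set
$$U_\ep=\frac{f_1g}{\prod_l(x-\xi_l)^{m_l}},\qquad H_\ep=U_\ep v_s(Z_\ep)-\sum_\nu\pp_{\eta_\nu}\big(U_\ep v_s(Z_\ep)\big).$$
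By ii) of Lemma \ref{num} we have $\deg(U_\ep Z_\ep^{2s-2})=0$. So $H_\ep$ has the form required in $\Omega_1$. Since $U_\ep$ vanishes at $\eta_\nu$, the terms of order $0$ and $1$ in the Taylor expansion of $v_s$ at $Z$ give no pole there. The term of order $2$ gives
$$H_\ep=U_\ep v_s(Z_\ep)+\ep^2G+O(\ep^3),\qquad G=\sum_\nu\frac{r_\nu\,v''_s(\psi(\eta_\nu))}{x-\eta_\nu}.$$

\medskip\noindent{\em $3^{rd}$ step: the rescaled equations.} In both cases, by (\ref{D}), the vector $D_Z^2G$ has the same polar parts as $H^*$, and its degree is less than $2\delta_k\le a_{k+1}$. Hence $D_Z^2G-H^*$ is a polynomial vector of degree at most $a_{k+1}$. Moreover Lemma \ref{tan} applies to $Uv_s(Z)$, with $f=f_k$, $a=a_k$ and $a+2\delta=a_{k+1}$. For $k=1$ the map $L$ depends on $t$ through $g$, and the proof of part i) of that lemma holds over $K[[t]]$.

Let $\tau$ be a vector of new variables. We add $\ep^2\tau$ to the coefficients of the polynomial part of $H_\ep$ and to the parameters of its polar terms coming from the roots of $F$. With new variables $\tilde u,\tilde z\in R$ we set
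$$u_k=U_\ep/f_k+\ep^2\tilde u,\qquad z_k=Z_\ep+\ep^2\tilde z,\qquad u_i=\ep^2u_i^*(z_i-Z)^{-2}\quad(i>k),$$
and we keep the $z_i$ for $i>k$. Here $U_\ep/f_k$ is computed as a rational function, and its image in $R[[t,\ep]]$ is a unit.

We have now expressed all the coordinates of $\Omega_k$ as power series. On substituting them, the term $U_\ep v_s(Z_\ep)$ cancels. We get $\Theta_k=\ep^2\widetilde\Theta$, where
$$\widetilde\Theta|_{\ep=0}=G+L\tau-f_k\tilde u\,v_s(Z)-U\tilde z\,v'_s(Z)-\sum_{i>k}f_iu_i^*(z_i-Z)^{-2}v_s(z_i).$$
We apply $\Phi_Z:R^{2s-1}\to R^2\oplus R^{2s-3}$. By (\ref{D}), the component in $R^{2s-3}$ is
\begin{equation}\label{third}
\Theta_{k+1}(t)+\big(D_Z^2G-H^*+D_Z^2L\tau\big),
\end{equation}
and the bracket is a polynomial vector of degree at most $a_{k+1}$, identically in $t$ and $\tau$. Since $f_k$ divides $f_i$ for $i>k$, the component in $R^2$ is congruent modulo $f_k$ to that of $G+L\tau$. The variables $\tilde u,\tilde z$ contribute $-(f_k\tilde u,U\tilde z)$ to it, which runs over $(f_kR)^2$.

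\medskip\noindent{\em $4^{th}$ step: solving the equations.} Put $\ep=0$ and $t=0$. By ii) of Lemma \ref{tan} we can choose $\tau$ so that the bracket in (\ref{third}) vanishes and the component in $R^2$ lies in $(f_kR)^2$. Then we choose $\tilde u,\tilde z$ so that $\widetilde\Theta=0$.

At this point the differential of $\Phi_Z\widetilde\Theta$ with respect to $(t,\tau,\tilde u,\tilde z)$ is surjective. Indeed, by ii) of Lemma \ref{tan} with $P=0$, the variations of $\tau,\tilde u,\tilde z$ give all of $R^2\oplus0$. By the same lemma, the change of the bracket caused by any variation of $t$ can be cancelled by a variation of $\tau$. So the projection of the image to $R^{2s-3}$ contains the image of $d\Theta_{k+1}$, which is everything.

By the formal implicit function theorem, the chosen point extends to a solution of $\widetilde\Theta=0$ in which $t,\tau,\tilde u,\tilde z$ are power series in $\ep$. This gives a point of $\Omega_k$ over $K((\ep))$ with $\Theta_k=0$. The differential of $\ep^2\widetilde\Theta$ with respect to $(t,\tau,\tilde u,\tilde z)$ is surjective over $K((\ep))$, so by the chain rule $d\Theta_k$ is surjective too.

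Each quantity which must be invertible in b) and c) is either invertible at $\ep=0$, or is $\ep^2$ times such a quantity. The second case occurs for the $u_i$ with $i>k$ and, when $k\ge2$, for the residues at the $\eta_\nu$. For $k=1$, nondegeneracy uses $\psi'(\xi_l^0)\ne0$. So the point is good.\fin

\section{The minimum rank for matrices with few invariant factors}

{\bf Proof of Theorem \ref{main}}\ \ By symmetry we may assume $p=\ell(A)\le\ell(B)$. If $p=1$ we use iii) of Lemma \ref{easy}. Otherwise $\Omega_1$ has a good point, by Lemma \ref{base} and Proposition \ref{step}. The corresponding vector $H$ satisfies the hypotheses of Proposition \ref{real}.\fin

\noindent{\bf Proof of Corollary \ref{ratio}}\ \ Let $p=\ell(A)$, $q=\ell(B)$ and $m=\lceil20pq/n\rceil$. By iii) of Lemma \ref{easy} we may assume $p,q>m$. Write $n=n_1+\cdots+n_m$ with all $n_k\ge\lfloor n/m\rfloor$.

List the companion blocks of the rational canonical form of $A$ by decreasing order. For $1\le k\le m$ take those in the positions $k+m,k+2m,\ldots$. There are at most $\lceil p/m\rceil-1$ of them. The order of the block in position $k+jm$ is at most the average order in the positions $(j-1)m+1,\ldots,jm$, so their total order is at most $n/m$. Complete them by one Jordan block, possibly empty, to a matrix $A_k$ of order $n_k$. Then $\ell(A_k)\le\lceil p/m\rceil\le2p/m$.

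The first $m$ companion blocks have been replaced by $m$ other companion blocks of the same total order. This changes at most $2m$ columns. So a conjugate of $\bigoplus A_k$ differs from $A$ by a matrix of rank at most $2m$. Define $B_k$ in the same way. The integer $5\ell(A_k)\ell(B_k)$ is at most $20pq/m^2\le n/m$, hence at most $n_k$. Theorem \ref{main} and Lemma \ref{easy} give $\rho(A,B)\le2m+4m+4m$.\fin

\section{The minimum rank for two arbitrary nilpotent orbits}

To prove Theorem \ref{log} we treat the large parts by Corollary \ref{ratio}. For the small parts we start from a commuting pair and correct its Jordan types in $O(\log n)$ rounds. Each round uses a special case of Zaballa's theorem on the assignment of invariant factors \cite{Zab}, which we derive from the following theorem of Rosenbrock \cite{Ros}.

Let $N=\bigoplus_{i=1}^dK[x]/(x^{r_i})$ with $r_1\geq\cdots\geq r_d>0$, and let $\phi_i\in N^*$ be the coefficient of $x^{r_i-1}$ in the $i$-th summand. If a partition of $\dim N$ dominates $(r_1,\ldots,r_d)$, then it is the Jordan type of a nilpotent operator $x+\sum n_i\phi_i$ with $n_i\in N$.

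\begin{lemma}\label{complete}
Let $M$ be a nilpotent $K[x]$-module of type $\alpha$. Let $\beta\supseteq\alpha$ be a partition such that each column of $\beta/\alpha$ has at most $d$ boxes. Write $|\beta|-|\alpha|=r_1+\cdots+r_d$, where the $r_i\ge0$ differ by at most $1$, and define $N$ and $\phi_i$ as above, omitting the $r_i$ which are $0$. Then there are $u_i\in M\oplus N$ such that $x+\sum u_i\phi_i$ is nilpotent of type $\beta$ on $M\oplus N$.
\end{lemma}
\pf Let $E$ be a module of type $\beta$, with generators $g_1,\ldots,g_k$ of orders $\beta_1\ge\cdots\ge\beta_k$, and set $g_{k+1}=0$. Suppose that $\beta/\gamma$ has at most one box in each column. The element $x^{\beta_i-\gamma_i}g_i-g_{i+1}$ is killed by $x^{\gamma_i}$, and the quotient of $E$ by all these elements is cyclic of dimension at most $|\beta|-|\gamma|$. So they generate a submodule of type $\gamma$. Repeating this $d$ times, we find a submodule of $E$ isomorphic to $M$ whose quotient has at most $d$ generators.

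The type of this quotient dominates the partition formed by the $r_i$. By Rosenbrock's theorem the quotient is isomorphic to $N$ with an operator $x'=x+\sum n_i\phi_i$. Thus $E$ is $M\oplus N$ with an operator $\left(\begin{smallmatrix}x&T\\0&x'\end{smallmatrix}\right)$. By conjugation we may change $T$ by any $xS-Sx'$ with $S:N\to M$. The functionals $\phi_ix'^j$ span $N^*$, because an $x'$-stable subspace killed by all the $\phi_i$ is $x$-stable, hence zero. So $T$ is a sum of maps $u\,\phi_ix'^j$ with $u\in M$, and each of them can be replaced by $(x^ju)\phi_i$.\fin

\noindent{\bf Proof of Theorem \ref{log}}

\medskip\noindent{\em $1^{st}$ step: grouping the parts.} We form groups $1,2,\ldots$ as follows. Let $a_c$ and $b_c$ be the smallest parts of $\lambda$ and of $\mu$ not used by the previous groups. Group $c$ consists of the $b_c$ smallest unused parts of $\lambda$ and the $a_c$ smallest unused parts of $\mu$. We stop when there are not enough parts, say after $T$ groups. The sequences $a_c,b_c$ are nondecreasing and $a_cb_c\le n$. For $c<T$, the parts of $\lambda$ in group $c$ lie in $[a_c,a_{c+1}]$, and those of $\mu$ lie in $[b_c,b_{c+1}]$.

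Call $c$ {\em slow} if $c+32\le T$ and $a_{c+32}b_{c+32}\le2a_cb_c$. Let $t$ be the largest slow index, or $t=1$ if there is none. Beyond $t$ the product $a_cb_c$ doubles every $32$ steps, so $h=T-t+1$ is $O(\log n)$.

Let $S=\sum_{c<t}a_cb_c$, and let $\lambda^+,\mu^+$ consist of the parts outside the groups $1,\ldots,t-1$. Both have size at most $n-S$. We claim that
\begin{equation}\label{top}
\ell(\lambda^+)\,\ell(\mu^+)\le(4h+1)(n-S).
\end{equation}
We have $\ell(\lambda^+)=r+\sum_{c\ge t}b_c$ and $\ell(\mu^+)=r'+\sum_{c\ge t}a_c$, where $r,r'$ count the parts which are in no group. By monotonicity,
$$\sum_{c,c'\ge t}a_cb_{c'}\le2h\sum_{c\ge t}a_cb_c\le2h(n-S).$$
Each of the $2h$ products $ra_c$ and $r'b_c$ is at most $n-S$. If $rr'\ne0$, then by the stopping rule either $r$ is less than every unused part of $\mu$, or $r'$ is less than every unused part of $\lambda$. Hence $rr'\le n-S$, and (\ref{top}) follows.

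If there is no slow index, the theorem follows from (\ref{top}) and Corollary \ref{ratio}. So we assume that $t$ is slow.

\medskip\noindent{\em $2^{nd}$ step: removing the large parts.} Let $a=a_t$ and $b=b_t$. Let $m$ and $m'$ be the powers of $2$ with $b<m\le2b$ and $a<m'\le2a$, and let $\Delta=4mm'\le16ab$.

For $c<t$ denote the parts of $\lambda$ in group $c$ by $\pi_{c,0}\le\cdots\le\pi_{c,b_c-1}$. The sum of all of them is $S+E$, where
$$0\le E\le\sum_{c<t}b_c(a_{c+1}-a_c)\le ab .$$
The groups $t,\ldots,t+31$ contain at least $32b$ parts of $\lambda$, all in $[a,2a]$. Take the smallest ones, $\kappa_0\le\cdots\le\kappa_{s-1}$, as long as their sum is at most $\Delta-E$. Split off from the next part a piece $\kappa_*\ge0$ which brings the sum to $\Delta-E$. Since $3am\le\Delta-E\le16ab$, we have $m\le s\le16b$.

Let $\lambda^-$ be formed by the $\pi_{c,e}$, the $\kappa_e$ and $\kappa_*$. Define $\mu^-$ symmetrically. Both have size $S+\Delta$. What remains of $\lambda$ and $\mu$ has size $n-S-\Delta\ge(n-S)/2$, because $n-S\ge32ab$. The remaining partitions have at most $\ell(\lambda^+)$ and $\ell(\mu^+)$ parts, so by (\ref{top}) and Corollary \ref{ratio} they have $\rho=O(\log n)$. By Lemma \ref{easy} it is enough to prove that $\rho(\lambda^-,\mu^-)=O(\log n)$.

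\medskip\noindent{\em $3^{rd}$ step: strips.} Set $a_0=2m'$, $b_0=2m$ and
$$V=\bigoplus_{c=0}^{t-1}V_c,\qquad V_c=K[x,y]/(x^{a_c},y^{b_c}).$$
Then $\dim V=S+\Delta$. Let $w\le2m$ be a power of $2$. A {\em $w$-strip} is a pair $(c,e)$ with $0\le c<t$, $e\geq0$, $w\,|\,e$ and $e+w\le b_c$. Let $M_w$ be the span of the monomials $x^ky^e\in V_c$, for all $w$-strips $(c,e)$. Then $M_1=V$, and for $w\le m$
\begin{equation}\label{M}
M_w=M_{2w}\oplus y^wM_{2w}\oplus M_w^{\rm new},
\end{equation}
where $M_w^{\rm new}$ comes from at most one strip for each $c\ge1$.

For an endomorphism $\theta$ of $M_w$ define $\widehat\theta$ on $V$ by $\widehat\theta(y^iu)=y^i\theta(u)$ for $u\in M_w$ and $0\le i<w$, and by $0$ on the other monomials. Suppose that $\theta=u\phi$, where $u\in M_w$ and $\phi$ is the coefficient of a monomial $x^ky^e\in V_0\cap M_w$. Then we call $\widehat\theta$ an {\em elementary operator with exponent $k$}. If $\phi'$ is the coefficient of $x^ky^{e+w-1}\in V_0$, then $\widehat\theta=\sum_{i<w}(y^iu)(\phi'y^{w-1-i})$. Hence
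\begin{equation}\label{elem}
[y,\widehat\theta\,]=(y^wu)\phi'-u(\phi'y^w)\quad\mbox{has rank at most }2 .
\end{equation}

\medskip\noindent{\em $4^{th}$ step: intermediate partitions.} Let $g=m'/2\le a$. Let $\alpha_{2m}$ and $\alpha_m$ be empty, and let $\alpha_1=\lambda^-$. For $2\le w\le m/2$ let $\alpha_w$ consist of
\begin{itemize}
\item the parts $\pi_{c,e}$, for the $w$-strips with $c\ge1$;
\item the parts $\kappa_e$ with $w\,|\,e$ and $2w\le e\le s-w$;
\item one part $\kappa^\circ_w\in(\kappa_w-g,\kappa_w]$, chosen so that $g$ divides $\dim M_w-|\alpha_w|$.
\end{itemize}
For every $w$ the number $n_w=\dim M_w-|\alpha_w|$ is a multiple of $g$, and $n_1=0$. Also $n_w\ge0$. This is clear for $w\ge m$. For $2\le w\le m/2$, since the parts are listed in increasing order,
$$\Delta-wn_w\le\sum_{c,e}(\pi_{c,e}-a_c)+\sum_e\kappa_e\le\Delta,$$
where the sums run over all the $\pi_{c,e}$ and all the $\kappa_e$.

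For $w\le m$ let $\alpha'_w$ be formed by two copies of $\alpha_{2w}$ and by a part $a_c$ for each strip $(c,e)$ of $M_w^{\rm new}$. We claim that $\alpha'_w\subseteq\alpha_w$, with at most $64$ boxes in each column of the difference. For $w=m$ both are empty. For $w<m$ we obtain $\alpha_w$ from $\alpha'_w$ by the following changes.
\begin{itemize}
\item For each $2w$-strip with $c\geq1$, one copy of $\pi_{c,e}$ is lengthened to $\pi_{c,e+w}$.
\item For each strip of $M_w^{\rm new}$, the part $a_c$ is lengthened to $\pi_{c,e}$.
\item For each $\kappa_e$ in $\alpha_{2w}$, one copy is lengthened to $\kappa_{e+w}$.
\item The two copies of $\kappa^\circ_{2w}$, if present, are lengthened to $\kappa_{2w}$ and $\kappa_{3w}$, and the missing parts are added.
\end{itemize}
Within each of the first three families, the intervals of columns which receive a box are pairwise disjoint. The last family involves at most $6$ parts if $w<m/2$, and at most $s/w+1\le33$ parts if $w=m/2$. This proves the claim.

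\medskip\noindent{\em $5^{th}$ step: the operator $A$.} Let $\Gamma$ be the set of all $k\in[0,2m')$ if $g<64$, and the set of those with $k\equiv-1 \pmod{g/64}$ otherwise. Then $|\Gamma|\le256$.

For $w=2m,m,\ldots,1$ we construct an operator $X_w$ on $M_w$ and a decomposition $M_w=M'_w\oplus N_w$ into $X_w$-stable subspaces spanned by monomials, with these properties:
\begin{itemize}
\item $X_w$ is nilpotent of type $\alpha_w$ on $M_w'$;
\item the $n_w$ monomials of $N_w$ lie in $V_0$ and form one Jordan chain of $X_w$;
\item the $i$-th monomial of this chain, counting from $0$, has exponent of $x$ congruent to $i$ modulo $g$.
\end{itemize}
We start with $X_{2m}=x$ and $N_{2m}=M_{2m}$.

Given $X_{2w}$, consider $X_{2w}\oplus X_{2w}\oplus x$ on (\ref{M}). Join the chains $N_{2w}$ and $y^wN_{2w}$ end to end. The congruence on the exponents is preserved, because $g$ divides $n_{2w}$. Let $N_w$ be spanned by the first $n_w$ monomials of the new chain. There remain $2n_{2w}-n_w=|\alpha_w|-|\alpha'_w|$ monomials. Cut them off, and cut them into $64$ chains, possibly empty, whose lengths differ by at most $1$. Apply Lemma \ref{complete} to these chains and to $M'_{2w}\oplus y^wM'_{2w}\oplus M_w^{\rm new}$, which has type $\alpha'_w$. This gives $X_w$.

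In passing to $X_w$ we added at most $129$ maps $u\phi$, where $\phi$ is the coefficient of the last monomial of one of the chains. If $g\ge64$ the lengths of all these chains are multiples of $g/64$. So in every case the exponent of $x$ in such a monomial belongs to $\Gamma$. It follows that $A=X_1$ has type $\lambda^-$ and that $A=x+Z$, where $Z$ is a sum of $O(\log n)$ elementary operators with exponents in $\Gamma$.

\medskip\noindent{\em $6^{th}$ step: the commutator.} By exchanging the roles of $x$ and $y$ we get an operator $B=y+Z'$ of type $\mu^-$ on the same space $V$. We have
$$[A,B]=[Z,y]+[x,Z']+ZZ'-Z'Z .$$
The first two terms have rank $O(\log n)$ by (\ref{elem}).

The image of an elementary summand of $Z'$ is spanned by vectors $x^iu$, $0\le i<w$, where every monomial of $u$ has exponent of $x$ divisible by $w$. The operator $Z$ kills all monomials whose exponent of $x$ is not in $\Gamma$. So $Z(x^iu)=0$ unless $i$ is congruent modulo $w$ to an element of $\Gamma$. Hence the product of $Z$ with this summand has rank at most $256$, and $ZZ'$ has rank $O(\log n)$. The same argument applies to $Z'Z$.\fin

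\section{Other results on $\rho$}

We first show that Theorem \ref{main} fails with $1$ in place of $2$. We use the theorem of Laffey \cite{Laf} and Guralnick \cite{Gur}: two matrices over $K$ whose commutator has rank at most $1$ are simultaneously triangularizable.

\begin{proposition}\label{sharp}
For $n\ge20$ we have $\rho\big((n),(n-5,3,1,1)\big)=2$.
\end{proposition}
\pf Let $\mu=(n-5,3,1,1)$. Suppose that $A,B$ have types $(n),\mu$ and that $[A,B]=vw$, for a vector $v$ and a functional $w$. For every $X$ in the unital algebra generated by $A$ and $B$, the matrix $X[A,B]$ is nilpotent by the theorem just quoted, so $wXv=0$. Hence the vectors $Xv$ form an invariant subspace $W$ such that $A$ and $B$ commute on $W$ and on $K^n/W$.

On both spaces $A$ is a single Jordan block, so the types $\alpha,\beta$ of $B$ on them are almost rectangular or empty. Both are contained in $\mu$, and $n-5\le\alpha_1+\beta_1$. If both had at least two parts, then $\alpha_1,\beta_1\le4$, which is impossible. So one of them has at most one part. Then the other, say $\gamma$, satisfies $\mu_{i+1}\le\gamma_i\le\mu_i$ for all $i$. This gives $\gamma_1\ge3$ and $\gamma_3=1$, a contradiction. The upper bound is Theorem \ref{main}.\fin

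A partition of $n$ with distinct parts has at most $\sqrt{2n}$ parts, and a partition $Q(\lambda)$ has at most $\sqrt n$ parts. So Corollary \ref{ratio} gives the following result, although two different partitions of the form $Q(\lambda)$ never commute.

\begin{corollary}
If $\lambda$ and $\mu$ are partitions of $n$ with distinct parts then $\rho(\lambda,\mu)\le400$. For arbitrary partitions $\lambda,\mu$ of $n$ we have $\rho(Q(\lambda),Q(\mu))\le200$.
\end{corollary}

For invertible matrices, $ABA^{-1}B^{-1}-I$ has the same rank as $[A,B]$. So Theorem \ref{main} has a multiplicative form.

\begin{corollary}
Let two conjugacy classes of $\mathrm{GL}(n,K)$ have eigenspaces of dimension at most $p$ and at most $q$ respectively, with $5pq\le n$. Then they contain elements whose group commutator fixes pointwise a subspace of codimension $2$.
\end{corollary}

We know no pair of orbits with $\rho>2$. It is natural to ask whether Theorem \ref{main} holds without any hypothesis on $\ell(A)\ell(B)$.

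\end{document}
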